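\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mee}{\langle m\rangle_{ee}}
\newcommand{\mb}{\langle m\rangle_{e}}
\newcommand{\meV}{\,\mathrm{meV}}
\begin{document}

\begin{center}
{\Large\bf The Exact Allowed Region of\\[2mm] Four-Zero Lepton Mass Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which lepton masses and mixing parameters can arise from charged lepton and Majorana neutrino mass matrices with four texture zeros, with no assumption on the remaining entries. A Hermitian charged lepton matrix implies an exact sum rule among the observables. Off the hypersurface so defined, a complex symmetric texture exists if and only if an integer built from three cubic polynomials is positive. When the Majorana phases are left free, both versions reduce to the same pair of triangle conditions. If the $(3,3)$ charged lepton entry is at least $m_\tau/2$ in modulus, present data force the normal hierarchy, $m_1<14$ meV and $0.16\meV<\mee<2.7\meV$. Without that assumption the texture admits $m_1<0.3$ meV, or $\mee=0$, or an inverted hierarchy with $m_3$ as low as about 15 meV. All three possibilities lie outside the limits obtained from earlier numerical work.
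\end{abstract}

\section{Introduction}

The JUNO experiment \cite{JUNO} has measured the solar oscillation parameters at the percent level, and a recent global fit prefers the normal neutrino mass hierarchy at $3.9\sigma$ \cite{Bari}. The lightest neutrino mass and the two Majorana phases remain unknown. One would like to know exactly what a given form of the lepton mass matrices says about them.

A much studied form is the extension of the Fritzsch texture \cite{Fritzsch} to
\begin{equation}
M_{l,\nu}=\begin{pmatrix}{\bf 0}&C_{l,\nu}&{\bf 0}\\ C_{l,\nu}&\tilde B_{l,\nu}&B_{l,\nu}\\ {\bf 0}&B_{l,\nu}&A_{l,\nu}\end{pmatrix},
\label{tex}
\end{equation}
applied to leptons in Refs.~\cite{NMF,XZ,MN}. Xing and Zhang \cite{XZ} took its phases to be factorizable and imposed one further relation on each matrix. Their two ans\"atze gave a normal hierarchy and an effective mass $\mee\sim1$ meV for neutrinoless double beta decay. Later work includes fits within SO(10) \cite{Dev,CJZ}, the latest of which uses JUNO data.

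The closest general analysis is that of Branco, Emmanuel-Costa, Gonz\'alez Felipe and Ser\^odio \cite{Branco}, who took $M_l$ Hermitian and $M_\nu$ fully complex. They counted eleven parameters for twelve observables, so that one relation must hold. From a numerical study they obtained $m_1\gtrsim0.8$ meV and $\mee\gtrsim0.07$ meV for the normal hierarchy, with no significant upper bounds. They found the inverted hierarchy only for $m_3\gtrsim40$ meV. To our knowledge the relation itself has not been written down, and no necessary and sufficient condition in terms of observables is known.

In this paper we eliminate the entries of Eq.~(\ref{tex}) analytically, in two cases:
\begin{enumerate}
\item The \emph{symmetric texture}, in which all eight entries are arbitrary complex numbers.
\item The \emph{Hermitian texture}, in which $M_l$ is real and $M_\nu$ is arbitrary. A Hermitian $M_l$ with these zeros becomes real on rephasing the fields, so this is the case of Ref.~\cite{Branco}. It contains both ans\"atze of Ref.~\cite{XZ}.
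\end{enumerate}
Section 3 gives the criterion in terms of all twelve observables, and Section 4 eliminates the Majorana phases. Sections 5 and 6 apply these results to the two hierarchies, and Section 7 comments on the seesaw mechanism. No parameter scan is used. Every number follows by substitution in the formulas given.

\section{Framework}

Let $U_l$ be unitary with $U_l^TM_lU_l=D\equiv\diag(m_e,m_\mu,m_\tau)$. Then
\begin{equation}
M\equiv U_l^TM_\nu U_l=V\diag(m_1,m_2,m_3)V^T ,
\end{equation}
where $V$ is the lepton mixing matrix. Its row phases are unphysical, so the observables fix $M$ up to $M\to PMP$ with $P$ diagonal and unitary. With $e_1,e_2,e_3$ the standard basis, the effective masses of double beta decay and tritium beta decay are $\mee=|M_{ee}|$ and $\mb=|Me_1|$.

Eq.~(\ref{tex}) says precisely that $M_{l,\nu}e_1=C_{l,\nu}e_2$. The unit vector $u=U_l^\dagger e_1$ therefore satisfies $Du=C_lU_l^Te_2$ and $Mu=C_\nu U_l^Te_2$, so that
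\begin{equation}
u^TDu=0,\qquad Mu=\lambda Du .
\label{u}
\end{equation}
Conversely, let a unit vector $u$ obey Eq.~(\ref{u}). Then $u$ and $(Du)^*/|Du|$ are the first two columns of a unitary matrix $W$, and both $W^TDW$ and $W^TMW$ have the form (\ref{tex}). Thus the texture exists if and only if Eq.~(\ref{u}) is solvable for some choice of row phases.

The case of one massless neutrino, $m_k=0$, is now immediate. Here $M=(v_+v_-^T+v_-v_+^T)/2$ with $(v_\pm)_\alpha=\sqrt{m_i}V_{\alpha i}\pm i\sqrt{m_j}V_{\alpha j}$. If $\lambda=0$, then $u_\alpha\propto V^*_{\alpha k}$. If $\lambda\ne0$, then $u^TMu=0$ gives $Du\propto v_+$ or $Du\propto v_-$. Each of these vectors solves Eq.~(\ref{u}) as soon as $u^TDu=0$. Hence the symmetric texture exists if and only if one of the triples $m_\alpha|V_{\alpha k}|^2$, $|(v_+)_\alpha|^2/m_\alpha$, $|(v_-)_\alpha|^2/m_\alpha$ obeys the triangle inequalities.

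From now on $\det M\neq0$. Define
\begin{equation}
N_{\alpha\beta}=\frac{M_{\alpha\beta}}{\sqrt{m_\alpha m_\beta}},\qquad w=D^{1/2}u .
\end{equation}
Collect the row phases and the phase of $\lambda$ in a diagonal unitary matrix $Z$. The symmetric texture then exists if and only if
\begin{equation}
Nw=\rho Zw,\qquad w^TNw=0
\label{sym}
\end{equation}
for some $Z$, some $\rho>0$ and some $w\ne0$. Note that $w^TZ$ is the left eigenvector of $Z^{-1}N$ that goes with $w$, and that $w^TZw=0$. So Eq.~(\ref{sym}) makes $\rho$ a \emph{multiple eigenvalue} of $Z^{-1}N$. Conversely, a multiple eigenvalue with a one-dimensional eigenspace has orthogonal left and right eigenvectors, and so gives a solution.

The three numbers $T_\alpha=w_\alpha(Nw)_\alpha$ add up to zero and form a triangle with sides $\rho|w_\alpha|^2$. The Hermitian texture corresponds to a flat triangle. Indeed, for real $M_l$ each $u_\alpha$ can be taken real or imaginary. Conversely, a flat triangle allows us to write $u=Pr$ in Eq.~(\ref{u}), up to a phase, with $r$ real and $P_{\alpha\alpha}\in\{1,i\}$. The above construction, applied to $PDP$ and $PMP$, then works with a real $W$.

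Let $\eta_\alpha$ be the diagonal matrix with $+1$ in position $\alpha$ and $-1$ elsewhere. In a flat triangle one side equals the sum of the other two. Adjusting the phase of $w$, we conclude that the Hermitian texture exists if and only if
\begin{equation}
Nw=\rho\,\eta_\alpha w^*,\qquad w^\dagger\eta_\alpha w=0
\label{her}
\end{equation}
for some $\alpha\in\{e,\mu,\tau\}$, some $\rho>0$ and some $w\neq0$.

For numerical statements we use $x\equiv m_e/m_\mu=0.004836$, $y\equiv m_\mu/m_\tau=0.05946$ and the ranges
\begin{equation}
\begin{gathered}
0.284\le s_{12}^2\le0.323,\qquad 0.43\le s_{23}^2\le0.60,\qquad 0.020\le s_{13}^2\le0.0243,\\
71.5\le\Delta m^2_{\rm sun}/{\rm meV}^2\le76.3,\qquad 2420\le\Delta m^2_{\rm atm}/{\rm meV}^2\le2610 ,
\end{gathered}
\label{data}
\end{equation}
with any Dirac phase $\delta$. Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\Delta m^2_{\rm atm}$ is the largest mass-squared difference. The solar ranges cover $\pm3\sigma$ around the JUNO values quoted in Ref.~\cite{CJZ}. The others cover the $3\sigma$ intervals of Ref.~\cite{NuFIT}. A texture with a massless neutrino is a limit of textures with $A_\nu C_\nu\ne0$. The exclusions below hold with a finite margin, and so apply to it as well.

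\section{Criterion}

Consider the three Hermitian matrices
\begin{equation}
G_\alpha(\xi)=N^\dagger\eta_\alpha N-\xi\,\eta_\alpha .
\end{equation}
Their determinants are real cubics in $\xi$ that depend only on observables:
\begin{equation}
-\det G_\alpha=\xi^3-\xi^2\sum_{\beta,\gamma}\epsilon_\beta\epsilon_\gamma|N_{\beta\gamma}|^2+\xi\sum_{\beta,\gamma}\epsilon_\beta\epsilon_\gamma|(\adj N)_{\beta\gamma}|^2-|\det N|^2 ,
\label{cubic}
\end{equation}
where $\epsilon_\beta=(\eta_\alpha)_{\beta\beta}$ and $\adj$ denotes the adjugate. Let $\Delta_\alpha$ be the discriminant of this cubic. When $\Delta_\alpha\ne0$, put
\begin{equation}
\kappa_\alpha=\sum_{\text{real roots }\xi}\operatorname{sign}\operatorname{Tr}\adj G_\alpha(\xi).
\end{equation}
Each term is the sign of the product of the two nonzero eigenvalues of $G_\alpha(\xi)$. We shall prove the following statements.
\begin{enumerate}
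\item[(a)] The Hermitian texture exists if and only if, for some $\alpha$ and some $\xi>0$, the kernel of $G_\alpha(\xi)$ contains a vector $w\ne0$ with $w^\dagger\eta_\alpha w=0$. It implies the sum rule
\begin{equation}
\Delta_e\Delta_\mu\Delta_\tau=0 .
\label{rule}
\end{equation}
Conversely, any multiple root at which $G_\alpha$ has rank two gives a Hermitian texture.
\item[(b)] If $\Delta_e\Delta_\mu\Delta_\tau\ne0$, the symmetric texture exists if and only if
\begin{equation}
n\equiv-1-\kappa_e-\kappa_\mu-\kappa_\tau>0 .
\label{count}
\end{equation}
For almost all $N$, $n$ is the number of solutions $w$ of Eq.~(\ref{sym}), up to scale.
\end{enumerate}
Together they decide the symmetric case too, except possibly at the special points where some $G_\alpha(\xi)$ has rank one. There Eq.~(\ref{sym}) must be used directly.

\subsection*{Hermitian texture}

Define the antilinear map $Kw=\eta_\alpha(Nw)^*$, so that $G_\alpha(\xi)=\eta_\alpha(K^2-\xi)$. The first equation in (\ref{her}) reads $Kw=\rho w$ and gives $G_\alpha(\rho^2)w=0$.

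Conversely, the kernel of $G_\alpha(\rho^2)$ is the complexification of the real space $E=\{w:Kw=\rho w\}$. On $E$ the Hermitian form $w^\dagger\eta_\alpha w'=w^TNw'/\rho$ is symmetric, hence real. If it is not definite on the kernel, it is not definite on $E$. It then has a null vector in $E$, which solves Eq.~(\ref{her}).

At a real root where $G_\alpha$ has rank two, its kernel vector obeys $Kw=cw$, so $\xi=|c|^2>0$. Moreover $\adj G_\alpha$ is a nonzero multiple of $ww^\dagger$, and
\begin{equation}
\frac{d}{d\xi}\det G_\alpha=-\operatorname{Tr}(\eta_\alpha\adj G_\alpha)\propto w^\dagger\eta_\alpha w .
\label{der}
\end{equation}
Such a root is therefore multiple exactly when $w^\dagger\eta_\alpha w=0$. A root of lower rank is always multiple, and multiple roots of a real cubic are real. This proves (a).

\subsection*{Symmetric texture}

The idea is to compute the Euler characteristic of one surface in two ways. Throughout, $\Delta_e\Delta_\mu\Delta_\tau\ne0$.

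\emph{Step 1: reduction to generic $N$.} By (a), no solution has a flat triangle. Near a solution, parametrize the smooth conic $w^TNw=0$ by a complex coordinate $\zeta$, and put $\ell_\alpha=\log[(Nw)_\alpha/w_\alpha]$, $f=\ell_e-\ell_\tau$ and $g=\ell_\mu-\ell_\tau$. The solutions are the zeros of $({\rm Re}f,{\rm Re}\,g)$. The symmetry of $N$ gives $\sum T_\alpha\ell'_\alpha=0$, and hence
\begin{equation}
T_ef'+T_\mu g'=0,\qquad T_e/T_\mu\notin\mathbb R .
\end{equation}
If $f$ were constant, an arc of the conic would consist of eigenvectors of one matrix $Z^{-1}N$. This forces $N\propto Z$ and $\Delta_\alpha=0$, which is excluded. So $f$ and $g$ vary at the same order $\zeta^j$, $j\ge1$, with coefficients whose ratio is not real. The zero is then isolated and has winding number $\pm j$, so it survives small changes of $N$.

Solvability is thus an open condition on $N$. It is also closed, by compactness. Since $n$ is locally constant, it suffices to prove the counting formula for a dense set of $N$. We may therefore assume that
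\begin{enumerate}
\item[(i)] $N^\dagger N$ has distinct eigenvalues;
\item[(ii)] no $Z^{-1}N$ has an eigenvector with a vanishing component;
\item[(iii)] no $Z^{-1}N$ has a triple eigenvalue.
\end{enumerate}
Each fails on a set of lower dimension in the 12-dimensional real space of $N$. This is clear for (i). For (ii) there are 2 parameters in the eigenvector, 3 in its image, and 6 in $N$ once both are fixed. For (iii) there are 8 in the symmetric matrix $Z^{-1/2}NZ^{-1/2}$ and 3 in $Z$. By (ii), every eigenspace of $Z^{-1}N$ is one-dimensional.

\emph{Step 2: a covering of the torus.} Let $S\subset\mathbb{CP}^2\times\mathbb R$ be the compact set defined by
\begin{equation}
q_\beta\equiv|(Nw)_\beta|^2-\xi|w_\beta|^2=0\qquad(\beta=e,\mu,\tau).
\end{equation}
On $S$ we have $Nw=\rho Zw$ with $\rho=\sqrt\xi$, and $Z$ is unique by (ii). Taking $Z$ up to an overall phase maps $S$ onto a two-torus. The fibres are the sets of eigendirections of $Z^{-1}N$.

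Let $n_0$ be the number of solutions of Eq.~(\ref{sym}), which is finite by Step 1. Exactly $n_0$ fibres have two points, and elsewhere the map is a threefold covering. The torus has Euler characteristic zero, so $\chi(S)-2n_0=3(0-n_0)$, or
\begin{equation}
\chi(S)=-n_0 .
\label{chi}
\end{equation}

\emph{Step 3: critical points of $\xi$.} Put $\eta_0={\bf 1}$, define $G_0$ and $\kappa_0$ as above, and let $a$ run over $0,e,\mu,\tau$. Suppose that a real combination $\sum Q_\beta q_\beta$ is stationary in $w$ at a point of $S$. This means $N^\dagger QNw=\xi Qw$, with $Q=\diag(Q_\beta)\neq0$. Insert $Nw=\rho Zw$ and take the complex conjugate. We find that $Q(Zw)^*$ lies in the kernel of $N-\rho Z$, and so is proportional to $w$.

All $|Q_\beta|$ are therefore equal. Hence $Q\propto\eta_a$ for a unique $a$, and $G_a(\xi)w=0$. The $\xi$-derivative of the combination is proportional to $w^\dagger\eta_aw$, which is nonzero by Eq.~(\ref{der}). It follows that $S$ is a smooth surface, and that these points are the critical points of $\xi$ on $S$. Conversely, each real root of $\det G_a$ gives such a point, since its kernel vector obeys $Kw=cw$ with $|c|^2=\xi$.

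\emph{Step 4: their indices.} Let $(w_0,\rho^2)$ be a critical point, and write $\eta=\eta_a$ and $G=G_a(\rho^2)$. On $S$ we have the identity
\begin{equation}
\xi-\rho^2=\frac{w^\dagger Gw}{w^\dagger\eta w},
\end{equation}
so the Hessian of $\xi$ is proportional to the restriction of $G$ to the tangent plane. Rephase $N$ and $w_0$ so that $w_0$ is real and $Kw_0=\rho w_0$. Linearizing $q_\beta=0$ shows that the tangent plane is $\mathcal T/\mathbb Cw_0$, where
\begin{equation}
\mathcal T=\{k\in\mathbb C^3:(K-\rho)k\in i\mathbb R^3\}.
\end{equation}
For $k,k'\in\mathcal T$ the left side of
\begin{equation}
[(K-\rho)k]^\dagger\eta\,[(K-\rho)k']=(k^\dagger N^\dagger\eta Nk')^*+\rho^2k^\dagger\eta k'-2\rho\,{\rm Re}(k^TNk')
\end{equation}
is real. Hence $k^\dagger Gk'$ is real. If both $k$ and $ik$ belong to $\mathcal T$, then $Nk=\rho\eta k$, and $k\propto w_0$ by (ii). A real basis of the tangent plane is therefore a complex basis of $\mathbb C^3/\mathbb Cw_0$, in which $G$ is a real symmetric matrix. So the Hessian is nondegenerate, and its determinant has the sign of $\operatorname{Tr}\adj G$.

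On a closed surface, the number of extrema minus the number of saddles of a Morse function equals the Euler characteristic \cite{Milnor}. Thus $\chi(S)=\kappa_0+\kappa_e+\kappa_\mu+\kappa_\tau$. By (i), $\kappa_0=1-1+1=1$. Comparison with Eq.~(\ref{chi}) gives $n_0=n$, which proves (b).

As an illustration, take $N_{\alpha\beta}=1-\delta_{\alpha\beta}$. Each cubic (\ref{cubic}) equals $(\xi-1)(\xi^2+3\xi+4)$, and each $\kappa_\alpha=-1$. Thus $n=2$, and the two solutions are $w=(1,e^{\pm2\pi i/3},e^{\mp2\pi i/3})$.

\section{Two branches}

Since the Majorana phases are not measured, we now eliminate them. For $z$ in the complex ball $|z_1|^2+|z_2|^2\le1$, define
\begin{equation}
\begin{aligned}
a_i(z)&=V_{ei}+\sqrt x\,z_1V_{\mu i}+\sqrt{xy}\,z_2V_{\tau i},\\
b_i(z)&=V_{\tau i}+\sqrt y\,z_1V_{\mu i}+\sqrt{xy}\,z_2V_{ei}.
\end{aligned}
\end{equation}
We shall use the mild conditions
\begin{equation}
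|V_{ei}|^2>2x,\qquad |V_{\tau i}|^2>2y\left(|V_{\mu i}|^2+x|V_{ei}|^2\right)\qquad(i=1,2,3).
\label{mild}
\end{equation}
They hold throughout the ranges (\ref{data}), where $|V_{ei}|^2\ge0.02$, $|V_{\tau1}|>0.24$, $|V_{\mu1}|<0.55$ and $|V_{\tau2}|,|V_{\tau3}|>0.46$. The following statements have no exceptional points.
\begin{enumerate}
\item[(c)] Every symmetric texture obeys $\sum_im_ia_i^2=0$ or $\sum_ib_i^2/m_i=0$ for some $z$ in the ball.
\item[(d)] Fix the masses, the mixing angles and $\delta$, subject to Eq.~(\ref{mild}). The symmetric texture exists for some Majorana phases if and only if, for some $z$ in the ball, one of the triples
\begin{equation}
\text{Branch (I): }\ m_i|a_i(z)|^2,\qquad\quad\text{Branch (II): }\ |b_i(z)|^2/m_i
\label{branch}
\end{equation}
obeys the triangle inequalities. The same condition is necessary and sufficient for the Hermitian texture.
\end{enumerate}

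For an invertible symmetric matrix $X$, introduce the continuous function
\begin{equation}
h_\alpha(X)=\max\{w^\dagger\eta_\alpha w:\ w^TXw=0,\ |w|=1\}
\end{equation}
and the cone $\mathcal C_\alpha=\{w\ne0:w^\dagger\eta_\alpha w\ge0\}$. Setting $w_\alpha=1$ identifies the directions in $\mathcal C_\alpha$ with the unit ball. The two alternatives in (c) are then just $h_e(N)\ge0$ and $h_\tau(N^{-1})\ge0$. We need two properties of $h_\alpha$.

\emph{If $h_\alpha(X)<0$, then every $ZX$ has one eigenvalue strictly larger in modulus than the other two.} We first show that $w'^TXw\ne0$ for all $w,w'\in\mathcal C_\alpha$. This is the quadratic case of a theorem of Grace and H\"ormander \cite{Hormander}. If $w'^TXw=0$, then $w$ and $w'$ are independent, and both $w\pm sw'$ are null vectors of $X$ for a suitable complex $s$. Their $\eta_\alpha$-norms add up to $2w^\dagger\eta_\alpha w+2|s|^2w'^\dagger\eta_\alpha w'\ge0$. One of them thus lies in $\mathcal C_\alpha$, a contradiction.

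Any vector outside the interior of $\mathcal C_\alpha$ is annihilated by $w'^T$ for some $w'\in\mathcal C_\alpha$. Hence $X$, and with it $ZX$, maps $\mathcal C_\alpha$ into its interior. The conclusion is now of complex Perron--Frobenius type \cite{Rugh}, and follows from the dilation argument of Earle and Hamilton \cite{EH}. The matrix $ZX$ induces a holomorphic map $\Phi$ of the closed ball into the open ball. By Brouwer's theorem it has a fixed point $z_0$, which is an eigenvector with some eigenvalue $\lambda_1$. The eigenvalues of $\Phi'(z_0)$ are $\lambda_2/\lambda_1$ and $\lambda_3/\lambda_1$. For small $\varepsilon>0$, the map $z_0+(1+\varepsilon)(\Phi-z_0)$ still sends the ball into itself. Cauchy's estimate, applied to its iterates, gives $|\lambda_{2,3}/\lambda_1|\le1/(1+\varepsilon)$.

\emph{If $h_\alpha(N)=0$ or $h_\alpha(N^{-1})=0$, then the Hermitian texture exists.} Let $w$ attain the maximum $h_\alpha(X)=0$. By homogeneity it maximizes $w^\dagger\eta_\alpha w$ on the whole null cone of $X$. So $w^\dagger\eta_\alpha k=0$ whenever $w^TXk=0$, that is, $Xw\propto\eta_\alpha w^*$. For $X=N$ this is Eq.~(\ref{her}) after a change of the phase of $w$. For $X=N^{-1}$ the same holds with $\eta_\alpha w^*$ in place of $w$.

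To prove (c), suppose that $h_e(N)$ and $h_\tau(N^{-1})$ are both negative. The largest and the smallest eigenvalue of every $Z^{-1}N$ are then strictly separated in modulus from the rest. There is no multiple eigenvalue, and Eq.~(\ref{sym}) has no solution. This also proves necessity in (d).

For sufficiency, suppose that the triple of Branch (I) forms a triangle at some $z$. The Majorana phases can be chosen to close it, which gives $h_e(N)\ge0$. They can also be chosen to make all $V_{ei}$ positive. Then Eq.~(\ref{mild}) gives $|\arg a_i|<\pi/4$ on the whole ball, so that ${\rm Re}\sum m_ia_i^2>0$ and $h_e(N)<0$. On a path joining the two choices there is a point with $h_e(N)=0$, and hence a Hermitian texture. Branch (II) is treated in the same way with $V_{\tau i}$ and $h_\tau(N^{-1})$. This proves (d).

In applications, we say that a side \emph{dominates} if it exceeds the sum of the other two. The three regions of dominance are open and disjoint, and the ball is connected. A branch is therefore closed if and only if one and the same side dominates for all $z$.

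\section{Normal hierarchy}

\subsection*{Hierarchical charged lepton matrix}

We first bound the observables in terms of $|A_l|$ alone. From $|C_l|=|Du|$ and $|u|=1$ we have the identity
\begin{equation}
\begin{split}
(m_\mu+m_e)(m_\tau-m_e)|u_e|^2={}&m_\mu m_\tau-|C_l|^2\\
&+(m_\tau-m_\mu)\left(m_e|u_e|^2-m_\mu|u_\mu|^2+m_\tau|u_\tau|^2\right).
\end{split}
\end{equation}
The last bracket is nonnegative because $u^TDu=0$. Also $|A_l||C_l|^2=m_em_\mu m_\tau$. For $|A_l|>m_e$ we may thus write $u=u_e(e_1+tr)$, with $r$ a unit vector orthogonal to $e_1$, $t\ge0$ and
\begin{equation}
1+t^2\le\frac{(1+x)(1-xy)}{1-m_e/|A_l|}.
\label{t}
\end{equation}
The relation $u^TMu=0$ reads $M_{ee}+2t\,r^TMe_1+t^2r^TMr=0$. Combining it with the elementary lower bound on $\mee$, we obtain
\begin{equation}
c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3\ \le\ \mee\ \le\ 2t\,\mb+t^2m_{\max}.
\label{bound}
\end{equation}
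For the inverted hierarchy the left side exceeds $0.31\,m_2$ in the ranges (\ref{data}). If $|A_l|\ge m_\mu/3$, then $t<0.14$ and the right side is below $0.30\,m_2$. Hence \emph{$|A_l|\ge m_\mu/3$ forces the normal hierarchy}.

Now let $|A_l|\ge m_\tau/2$, as in both ans\"atze of Ref.~\cite{XZ}. Then $t<0.0716$. At $m_1=14$ meV we have $m_2<16.51$ meV, $m_3<53$ meV and $\mb<16.86$ meV. The left side of Eq.~(\ref{bound}) then exceeds $2.75$ meV, while the right side is below $2.69$ meV. After division by $m_1$, the left side increases with $m_1$ and the right side decreases. So $m_1<14$ meV and $\mee<2.69$ meV.

For a lower bound, let $v$ be the first column of $U_l$. Then $|v_1|=|u_e|$ and $|v_2|=m_e|u_e|/|C_l|$, with $|C_l|^2\le2m_em_\mu$. Separating the term $2C_\nu v_1v_2$ in $M_{ee}=v^TM_\nu v$ gives
\begin{equation}
\mee\ge|u_e|^2\left(\sqrt{2x}\,|C_\nu|-t^2m_3\right),\qquad |C_\nu|=|Mu|\ge|u_e|\left(\mb-tm_3\right).
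\end{equation}
Since $\mb>8.25$ meV, we get $|C_\nu|>4.44$ meV. Altogether, $|A_l|\ge m_\tau/2$ implies
\begin{equation}
m_1<14\meV,\qquad \mb<17\meV,\qquad 0.16\meV<\mee<2.7\meV .
\label{window}
\end{equation}
These bounds hold for all phases and all values of the other entries, although we do not claim that they are optimal. For comparison, the SO(10) fit of Ref.~\cite{CJZ} finds values of $\mee$ between $0.80$ and $1.34$ meV.

\subsection*{The allowed values of $m_1$}

We now drop the assumption on $A_l$ and apply (d) at the reference point
\begin{equation}
\begin{gathered}
s_{12}^2=0.3036,\qquad s_{23}^2=0.47,\qquad s_{13}^2=0.0225,\\
\Delta m^2_{\rm sun}=73.9\meV^2,\qquad \Delta m^2_{\rm atm}=2509\meV^2 ,
\end{gathered}
\label{ref}
\end{equation}
which rounds the central inputs of Ref.~\cite{CJZ}. For $\delta=\pi$ we have, up to Majorana phases,
\begin{equation}
V=\begin{pmatrix}0.8251&0.5448&-0.1500\\-0.3153&0.6642&0.6778\\0.4689&-0.5119&0.7198\end{pmatrix}.
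\end{equation}
Masses are in meV in the rest of this section.

Side 2 dominates on Branch (I) where $F=m_2|a_2|^2-m_1|a_1|^2-m_3|a_3|^2$ is positive. Since $|a_1|>|a_2|$ on the ball, $F$ strictly decreases with $m_1$. With $L=V\diag(-m_1,m_2,-m_3)V^\dagger$, the Cauchy--Schwarz inequality gives
\begin{equation}
F\ge L_{ee}-2\sqrt{x\left(|L_{e\mu}|^2+y|L_{e\tau}|^2\right)}-x\left[m_1+m_3\left(|V_{\mu3}|^2+y|V_{\tau3}|^2\right)\right].
\end{equation}
At $m_1=0.20$ the right side is $1.289-1.153-0.120>0$. At $m_1=0.28$ and $z=(-1,0)$, on the other hand, $F=2.138-0.201-1.947<0$. So $\min_zF$ changes sign at a unique value $m_1^{\min}$ between these two.

Below $m_1^{\min}$, Branch (I) is closed. So is Branch (II), because $|b_1|\ge|V_{\tau1}|-\sqrt y>0.22$ implies $|b_1|^2/m_1>(1+y)/m_2$, so that side 1 always dominates.

For $m_1^{\min}\le m_1\le6$, Branch (I) is open, since neither side 1 nor side 3 dominates at $z=0$. For $m_1\ge6$, Branch (II) is open. Indeed, at $z=(1,0)$ we have $|b_i|^2=(0.154,0.122,0.783)$. As $1>m_1/m_2>0.57$ and $m_1/m_3>0.118$, neither side 1 nor side 2 dominates there. At $z=(-1,0)$ we have $|b_3|<|b_2|$, so side 3 does not dominate. At this reference point, either texture therefore exists if and only if
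\begin{equation}
m_1\ge m_1^{\min},\qquad 0.20\meV<m_1^{\min}<0.28\meV .
\label{m1}
\end{equation}

\subsection*{Vanishing effective mass}

Keep Eq.~(\ref{ref}) and let $\delta$ vary. Take $V=R_{23}\diag(1,1,e^{i\delta})R_{13}R_{12}\diag(i,1,1)$, where $R_{ij}$ are the standard real rotations. Choose the value $m_1\approx6.32$ for which the left side of Eq.~(\ref{bound}) vanishes. Then $M_{ee}=0$ for every $\delta$, and
\begin{equation}
M_{e\mu}=c_{23}\,p+s_{23}\,q\,e^{i\delta},\qquad M_{e\tau}=-s_{23}\,p+c_{23}\,q\,e^{i\delta},
\end{equation}
with $p=c_{13}s_{12}c_{12}(m_1+m_2)=7.72$ and $q=m_3\tan\theta_{13}=7.66$.

At $\delta=\pi$ we find $|M_{e\mu}/M_{e\tau}|=0.37/10.87<\sqrt y$. The vector $Ne_1$, which is null for $N^{-1}$, then lies inside $\mathcal C_\tau$, and $h_\tau(N^{-1})>0$.

At $\delta=3\pi/2$ both $|M_{e\mu}|$ and $|M_{e\tau}|$ equal $7.69$. For $v=(\sqrt{xy}\,z_2,\sqrt y\,z_1,1)$, the terms of $v^T(\adj M)v$ that do not contain $v_e$ add up to $-(M_{e\mu}-M_{e\tau}v_\mu)^2$, whose modulus exceeds $33$. The remaining terms are bounded by $2\sqrt{xy(1+y)}\,m_2m_3<19$. Hence $h_\tau(N^{-1})<0$.

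It follows that $h_\tau(N^{-1})=0$ for some $\delta$ between $\pi$ and $3\pi/2$. At that point a Hermitian texture reproduces Eq.~(\ref{ref}) with $\mee=0$ exactly. The whole interval lies within the $3\sigma$ range of $\delta$ in Ref.~\cite{NuFIT}.

Thus neither of the lower limits on $m_1$ and $\mee$ in Ref.~\cite{Branco}, which were obtained with older inputs, holds for present data.

\section{Inverted hierarchy}

On Branch (I) there are Majorana phases for which $M$ has a null vector with $t\le\sqrt x$. Eq.~(\ref{bound}) rules this out for the inverted hierarchy, so only Branch (II) remains.

Put $\phi=\arctan\sqrt y=13.70^\circ$, and take $V_{\mu3}$ and $V_{\tau3}$ positive. At $z=(\pm1,0)$ we have
\begin{equation}
\frac{|b_3|}{|b|}=c_{13}\cos(\theta_{23}\mp\phi).
\label{b3}
\end{equation}
For the upper sign the square of this ratio exceeds $0.6$ in the ranges (\ref{data}). Since $m_3$ is the smallest mass, side 3 dominates there. The branch is therefore open exactly when
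\begin{equation}
|b_3|^2\le\frac{m_3}{m_1}|b_1|^2+\frac{m_3}{m_2}|b_2|^2
\label{io}
\end{equation}
for some $z$. The right side increases with $m_3$. Hence either texture exists if and only if $m_3$ is at least a threshold $m_3^{\min}$.

The threshold can be enclosed in closed form. Define
\begin{equation}
\psi_-=\arcsin(c_{13}c_{23})-\phi,\qquad \psi_+=\arcsin\left[c_{13}\cos(\theta_{23}+\phi)\right].
\end{equation}
The vector $b$ makes an angle of at most $\phi$ with the $\tau$ row of $V$, so $|b_3|/|b|\ge\sin\psi_-$ on the whole ball. By Eq.~(\ref{b3}) the value $\sin\psi_+$ is attained. Eq.~(\ref{io}) then shows, for every $\delta$, that
\begin{equation}
\frac{m_3}{m_1}\ge\tan^2\psi_-\ \text{ is necessary},\qquad \frac{m_3}{m_2}\ge\tan^2\psi_+\ \text{ is sufficient}.
\label{psi}
\end{equation}

To illustrate, take $s_{23}^2=0.55$, $s_{13}^2=0.0223$ and $\Delta m^2_{\rm atm}=2484\meV^2$ from Ref.~\cite{NuFIT}, with $\Delta m^2_{\rm sun}$ as in Eq.~(\ref{ref}). Then $\tan^2\psi_-=0.279$ and $\tan^2\psi_+=0.285$, so that
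\begin{equation}
14.2\meV<m_3^{\min}<14.9\meV .
\end{equation}
Over the full ranges (\ref{data}) we have $\tan^2\psi_->0.216$ and $\tan^2\psi_+<0.49$. This gives $10.7\meV<m_3^{\min}<29\meV$ and $m_1+m_2+m_3>0.11$ eV.

The threshold lies well below the 40 meV of Ref.~\cite{Branco}. The difference is not due to newer data, since Eq.~(\ref{psi}) gives similar values for the inputs used there. By Section 5, all inverted solutions have $|A_l|<m_\mu/3$, a small corner of the parameter space that a scan can easily undersample.

\section{Seesaw}

The seesaw invariance of the texture \cite{XZ,MN} is transparent in the present language. If $M_{\rm D}$ and $M_{\rm R}$ are invertible and have the zeros of Eq.~(\ref{tex}), then
\begin{equation}
M_\nu e_1=M_{\rm D}M_{\rm R}^{-1}M_{\rm D}^Te_1\propto M_{\rm D}M_{\rm R}^{-1}e_2\propto M_{\rm D}e_1\propto e_2 .
\end{equation}
The same argument applies to $M_{\rm R}=M_{\rm D}^TM_\nu^{-1}M_{\rm D}$. Every solution found above with $\det M\neq0$ can thus be realized by the seesaw with any such $M_{\rm D}$, and every necessary condition applies to all models of this kind.

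The texture may be imposed at a high scale $\Lambda$ below which the heavy neutrinos have decoupled. One-loop running in the standard model, or in its minimal supersymmetric extension, keeps $D$ diagonal. It changes $M$ into a multiple of $IMI$, with $I$ positive and diagonal \cite{EL}. Statements (a)--(d) then hold for the low-energy neutrino parameters, provided that $D$ is replaced by $I^2D(\Lambda)$. Our numerical values use the pole masses and omit this correction.

\section{Summary}

We have expressed the four-zero texture of lepton mass matrices as a condition on observables alone. The Hermitian texture obeys the sum rule (\ref{rule}). Away from that hypersurface, the symmetric texture exists precisely when the integer in Eq.~(\ref{count}) is positive. The two versions allow the same masses and oscillation parameters, namely those of the two branches (\ref{branch}), and can be told apart only through the Majorana phases.

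The normal hierarchy and the small $\mee$ found by Xing and Zhang in two special ans\"atze follow from $|A_l|\ge m_\tau/2$ alone, in the quantitative form (\ref{window}). Without this assumption, the texture allows a very light $\nu_1$, an exactly vanishing $\mee$, or an inverted hierarchy above the threshold (\ref{psi}). A measurement of $\mee$ above 2.7 meV would exclude every four-zero texture with $|A_l|\ge m_\tau/2$.

\end{document}
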